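\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem*{Main}{Main Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
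\newtheorem*{Rem*}{Remark}

\begin{document}

\title{Optimal Bounds and Smoothness for Decorated Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Schmitt, the moduli spaces of $\delta$-semistable decorated sheaves form a finite chain of GIT flips. We determine when this chain has the good properties of its prototype, Thaddeus's chain of stable pairs. On a curve of positive genus, all moduli stacks of large degree are smooth of the expected dimension if and only if every instability stratum of the decorating representation is a single orbit. The irreducible representations of $\GL_r$ fall into three classes. For four series and three further representations, the stacks are smooth and irreducible in large degree. For six representations, they are smooth but can be disconnected. For all others, they can be obstructed and can be reducible in arbitrarily large degree. These results rest on an optimal form of the boundedness theorem, valid in every dimension: the slope inequalities satisfied by semistable decorated sheaves are given by a polygon whose vertices come from the critical vectors of the representation. We also characterize the operations on decorations which preserve semistability.
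\end{abstract}

\section{Introduction}

Let $(X,\cO_X(1))$ be a polarized complex projective manifold with function field $K$. A decorated sheaf on $X$ is a torsion free sheaf $\E$ together with a non-zero tensor field $\varphi$ with values in a line bundle $\cL$. Semistability of such objects depends on a parameter $\delta$, and there are projective moduli spaces $\mathcal M^\delta$ (\cite{S1}, \cite{GS}). Schmitt showed in \cite{S2} that the sheaves $\E$ stay in a bounded family as $\delta$ varies, and he deduced that the $\mathcal M^\delta$ form a finite chain of GIT flips. The prototype is the chain which Thaddeus used to prove the Verlinde formula \cite{Th}. One can compute with that chain because its moduli problems are unobstructed and irreducible. In this paper, we find the optimal form of the boundedness theorem and use it to decide which decorations behave as in Thaddeus's case.

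It is convenient to allow any connected reductive structure group $G$. Let $D$ be its derived group. We fix an invariant form $(.,.)$ on $\dd=\mathrm{Lie}(D)$ which is rational and positive definite on one parameter subgroups. For $\GL_r$, we take the trace form. Let $U$ be a \emph{homogeneous} representation of $G$, i.e., one on which the radical acts by scalars. A \emph{decorated bundle} is a pair $(\cP,\varphi)$ in which $\cP$ is a generically trivial principal $G$-bundle on a big open subset of $X$ and $\varphi$ is a non-zero section of $\cP_U\otimes\cL$. Generic triviality is automatic on curves and for $\GL_r$. Throughout,
$$d:=\mu(\cP_U\otimes\cL).$$

Trivialize $\cP$ over $K$. A rational one parameter subgroup $\la$ of $D_K$ defines a weighted parabolic reduction of $\cP$, which has a degree $\deg(\la)$. For $\GL_r$, it defines a decreasing filtration of $\E$, and $\deg(\la)=\sum_j j\cdot\deg(\E_{\ge j}/\E_{>j})$. Write $\wt_\la(v)$ for the least weight of $\la$ which occurs in a vector $v$. Given $\delta\in\Q_{>0}$, we call $(\cP,\varphi)$ \emph{$\delta$-semistable} if
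$$\deg(\la)+\delta\cdot\wt_\la(\varphi)\le0\qquad\text{for all }\la .$$
To compare with \cite{S2}, take $U=V_{a,b,c}^\vee$ and $\la=-\underline\gamma$. Then $\deg(\la)=-L(\E^\bullet,\underline\alpha)$ and $\wt_\la(\varphi)=-\mu(\E^\bullet,\underline\alpha;\varphi)$. So this is Schmitt's condition on curves and its slope version in higher dimensions.

Our results are stated in terms of the instability strata of $U$. A vector $u\in U\setminus\{0\}$ is \emph{critical with label $m$}, where $m$ is a rational one parameter subgroup of $D$, if
$$m\cdot u=|m|^2u\qquad\text{and}\qquad\wt_\la(u)\le(m,\la)\ \text{ for all $\la$ commuting with $m$}.$$
Here, $m$ acts through its differential. The critical vectors with label $0$ are the $D$-semistable vectors. Up to conjugation, there are finitely many labels. The nullcone of $U$ is the disjoint union of the \emph{instability strata}
$$S_m:=D\cdot\bigl\{\,u+u'\mid u\text{ critical with label }m,\ \wt_m(u')>|m|^2\,\bigr\},\qquad m\ne0 .$$

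Now let $R$ be another homogeneous representation. Let $Z\subset U\times R$ be a closed subset which is invariant under $G$ and under scaling either factor. Define the finite set
$$\Crit(Z):=\bigl\{\,(|m|^2,y)\mid (u,z)\in Z,\ u\text{ critical with label }m,\ z\ne0,\ m\cdot z=-yz\,\bigr\}$$
and the polygon
$$\Pi(Z):=\mathrm{ConvexHull}\bigl(\Crit(Z)\bigr)+\R_{\ge0}\times\R_{\le0}.$$
A \emph{$Z$-line} for $(\cP,\varphi)$ is a rank one subsheaf $\cN\subset\cP_R$ whose generic fibre is spanned by a vector $z$ with $(\varphi,z)\in Z(K)$. We put $e(\cN):=\deg\cN-\mu(\cP_R)$. Subsheaves of $\E$, destabilizing filtrations of associated decorated bundles, and obstructions to deformations all give $Z$-lines for suitable $Z$.

Finally, if $X$ is a curve of genus $g$, let $\M^\delta$ be the stack of $\delta$-semistable decorated bundles with given $\cL$ and given topological type. We call it \emph{unobstructed} if it is smooth of the expected dimension $\dim G\cdot(g-1)+\dim U\cdot(d+1-g)$ at each of its points.

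\begin{Main}
{\rm i)} Let $X$ have any dimension. If $(\cP,\varphi)$ is $\delta$-semistable and $\cN$ is a $Z$-line, then
$$\bigl(d,e(\cN)\bigr)\in\delta\cdot\Pi(Z).$$
Every point of $\Crit(Z)$ occurs as $(d,e(\cN))/\delta$, with $\delta$ arbitrarily large.

{\rm ii)} Let $X$ be a curve of genus $g\ge1$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm 1.] There is a $d_0$ such that $\M^\delta$ is unobstructed for all $\delta$ whenever $d\ge d_0$.
\item[\rm 2.] Every instability stratum of $U$ is a single $D$-orbit.
\end{enumerate}

{\rm iii)} Let $X$ be a curve of genus $g\ge1$, $G=\GL(V)$ with $V=\C^r$, and $U$ irreducible of dimension at least two. We consider $U$ up to duality and twists by the determinant.
\begin{enumerate}
\item[\rm I.] Let $U$ be one of
$$V,\quad S^2V,\quad \Lambda^2V,\quad \mathfrak{sl}(V),\quad \Lambda^3\C^6,\quad \Lambda^3\C^7,\quad \Lambda^3\C^8 .$$
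Then all $\M^\delta$ are unobstructed for $d>2g-2$. For $d\gg0$, independently of $\delta$, the non-empty ones are irreducible, and any two have a dense open substack in common.
\item[\rm II.] Let $U$ be one of
$$S^3\C^2,\quad S^4\C^2,\quad S^3\C^3,\quad S_{(2,2)}\C^4,\quad \Lambda^4\C^8,\quad \Lambda^3\C^9 .$$
Then all $\M^\delta$ are unobstructed for $d>2g-2$, but there are arbitrarily large $d$ for which $\M^\delta$ is disconnected for all $\delta\gg0$.
\item[\rm III.] For every other $U$, there are obstructed stacks $\M^\delta$ and there are reducible stacks $\M^\delta$ with $d$ arbitrarily large.
\end{enumerate}
\end{Main}

\begin{Rem*}
If $\M^\delta$ is unobstructed, the projective scheme $\mathcal M^\delta$ is a GIT quotient of a smooth scheme. Hence it is normal with rational singularities \cite{Bou}. The irreducibility in I and the disconnectedness in II also pass to $\mathcal M^\delta$. The assertions in III concern the stacks only.
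\end{Rem*}

Part i) has two further consequences. Corollary \ref{bounded} gives the global boundedness theorem of \cite{S2} with the best possible constants. Corollary \ref{functor} says that an equivariant homogeneous map of representations preserves semistability exactly when it respects critical vectors and their labels. For homomorphisms of Lie algebras, this recovers the theorem on Hitchin pairs in \cite{Sim} and \cite{BP}.

Let us compare with earlier work. For an arbitrary representation, Schmitt proved smoothness and irreducibility when $\delta$ is fixed and $\deg\cL$ is large in terms of $\delta$ \cite{S1}. This covers only the beginning of the chain, because the walls extend to values of $\delta$ proportional to $d$. Halpern-Leistner and Fernandez Herrero \cite{HH} constructed Harder--Narasimhan stratifications for general decorations, obtained constraints on the degrees of semistable objects, and computed virtual invariants.

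Actual smoothness is known in several cases in which $U$ is a piece of a graded Lie algebra: Hitchin pairs (\cite{Nit}, \cite{BR}, \cite{FH}), their fixed loci under automorphisms of finite order (see \cite{GPR}), and triples and chains (\cite{BGG}, \cite{AGS}). Sharp inequalities of Milnor--Wood type in the graded setting are proved in \cite{BCGT}. The representations in I and II are of this kind, so their smoothness will not surprise the experts, and the additional components in II are relatives of those found by Hitchin \cite{Hit}. The union of the two lists is familiar from invariant theory as the list of irreducible representations of $\SL_r$ with a free algebra of invariants \cite{KPV}. To our knowledge, the inequalities and the criterion for arbitrary representations, the necessity of the criterion, and the classification are new.

As in \cite{S2}, the method goes back to Ramanan and Ramanathan \cite{RR} and uses the instability flag of a point in a product. The new step is to apply Kempf's theorem a second time, to one factor of the limit point (Theorem \ref{product}). This replaces the unspecified large constants of \cite{S2} by exact values, and these are attained on explicit split bundles. The use of the Casimir operator in Step 3 is modelled on Kostant \cite{Kos}. The dimension count in Step 4 is a geometric counterpart of ``cutting off the cusp'' in the geometry of numbers (see \cite{BSW}).

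\section*{Conventions}

The ground field is $\C$, and $\K$ is an algebraic closure of $K$. An open subset is \emph{big} if its complement has codimension at least two. Degrees and slopes refer to $\cO_X(1)$.

One parameter subgroups are rational and take values in $D$. The form $(.,.)$ identifies them with rational weights. For a one parameter subgroup $\la$, we denote its weight spaces in a representation by $R_j$, and sums of these by $R_{>j}$, $R_{\le j}$, and so on. The component of a vector $v\ne0$ of weight $\wt_\la(v)$ is written $v_\la$, and $\wt_\la(0):=\infty$. The parabolic subgroup of $G$ with Lie algebra $\g_{\ge0}$ is $P_\la$. The centralizer of $\la$ is $L_\la$, and $L'_\la$ is the connected subgroup with Lie algebra $\dd_0\cap\la^\perp$.

We use that $\delta$-semistability on a curve is an open condition \cite{S3}.

\section{Preliminaries}

\subsection{Geometric Invariant Theory}

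\paragraph{The Instability Flag. ---}
We need the following results from \cite{Kem}, \cite{Hes}, \cite{Kir}, \cite{Ness}, and \cite{RR}. They hold over $\C$ and over $\K$.

\begin{Thm}\label{kempf}
Let $v\ne0$ be a vector in a representation of $D$. The function $\la\mapsto2\wt_\la(v)-|\la|^2$ attains its maximum. Call the maximizers the \emph{instability subgroups} of $v$.

{\rm i)} A one parameter subgroup $m$ is an instability subgroup of $v$ if and only if $v_m$ is critical with label $m$. For a given representation, only finitely many conjugacy classes occur.

{\rm ii)} All instability subgroups of $v$ define the same parabolic subgroup $P(v)$. It contains the stabilizer in $D$ of the line through $v$, and each of its maximal tori contains an instability subgroup of $v$.

{\rm iii)} If $v$ is defined over $K$, then it has an instability subgroup which is defined over $K$.
\end{Thm}

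Semistable vectors are included, with $m=0$ and $P(v)=G$.

\paragraph{Finding Critical Vectors. ---}
Given a maximal torus, we use a compatible maximal compact subgroup and invariant Hermitian products $\langle.,.\rangle$. By \cite{KN}, a vector $u\ne0$ is semistable for $D$, or for $L'_\la$, if $\langle Yu,u\rangle=0$ for all $Y$ in the respective Lie algebra.

\begin{Lem}\label{find}
{\rm i)} Let $u$ be an eigenvector of $\la$ of weight $j>0$. It is critical with label $j\la/|\la|^2$ if and only if it is $L'_\la$-semistable.

{\rm ii)} A weight vector of weight $\chi\ne0$ is critical with label $\chi$.

{\rm iii)} A representation of $\SL_N$ which has a weight $(w_1\ge\dots\ge w_N)$ with $w_1-w_N\ge2$ contains a semistable vector.
\end{Lem}

\begin{proof}
Every one parameter subgroup commuting with $\la$ is the sum of a multiple of $\la$ and one in $L'_\la$. This gives i), and ii) follows from the criterion just quoted.

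For iii), add up unit weight vectors for the $N$ cyclic shifts of $w$. These weights sum to zero. For $0<p<N$, the first $p$ entries of $w$ exceed the last $p$ entries by at least $w_1-w_N$ in total. So the difference of two shifts is neither zero nor a root, and the same criterion applies.
\end{proof}

\paragraph{The Instability Flag in a Product. ---}
The following result is the basis of the paper. Let $Z\subset U\times R$ be as in the introduction.

\begin{Thm}\label{product}
Let $(u,z)\in Z(\K)$ with $u,z\ne0$, and let $s=p/q$ with integers $p\ge0$, $q>0$. Suppose that $q\la$ is an instability subgroup of $u^{\otimes p}\otimes z^{\otimes q}$. Then there is a point $(x,y)\in\Crit(Z)$ with
$$-\wt_\la(u)\le y-sx .$$
\end{Thm}

\begin{proof}
By Theorem \ref{kempf}, i),
\begin{equation}\label{pair}
s\cdot\wt_\eta(u_\la)+\wt_\eta(z_\la)\le(\la,\eta)\qquad\text{for all $\eta$ commuting with $\la$}.
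\end{equation}
Since $\la$ fixes the line through $u_\la$, it lies in $P(u_\la)$. Thus, $u_\la$ has an instability subgroup $m$ which commutes with $\la$. Set
$$u':=(u_\la)_m,\qquad z':=(z_\la)_m,\qquad y:=-\wt_m(z_\la).$$
The pair $(u',z')$ arises from $(u,z)$ by the group action, rescaling, and taking limits. So it lies in $Z(\K)$. The vector $u'$ is critical with label $m$. After conjugation, $m$ is defined over $\C$. The conditions on $(u',z')$ then define a variety over $\C$ which has a $\K$-point, and hence a $\C$-point. Therefore, $(|m|^2,y)\in\Crit(Z)$.

Now, $u'$ is an eigenvector of $\la$ of weight $\wt_\la(u)$. Testing its criticality against $\la$ and $-\la$ gives $\wt_\la(u)=(m,\la)$. Finally, (\ref{pair}) for $\eta=m$ reads
$$s|m|^2-y\le(\la,m)=\wt_\la(u).\qedhere$$
\end{proof}

\subsection{Principal Bundles}

\paragraph{Degrees. ---}
Let $\la$ be a one parameter subgroup of $D_K$. After changing the generic trivialization of $\cP$, it is defined over $\C$, and we obtain a reduction of $\cP$ to $P_\la$ on a big open subset. The form turns $\la$ into a rational character of $P_\la$ which is trivial on the centre of $G$. By definition, $\deg(\la)$ is the degree of the associated $\Q$-line bundle.

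There is a second description. For a sufficiently divisible $n>0$, let $R^\la$ be the irreducible representation of the adjoint group with highest weight $n\la$. Its top weight space for $\la$ is a line $\ell_\la$ with stabilizer $P_\la$. The saturated subsheaf of $\cP_{R^\la}$ generated by $\ell_\la$ has degree $n\deg(\la)$. The lines $\ell_\eta$ for the conjugates $\eta$ of $\la$ form a closed orbit. On it, $\ell_\eta\mapsto\wt_\eta(v)$ is a well-defined upper semicontinuous function for every vector $v$. We will use:
\begin{itemize}
\item[$(*)$] If $m$ fixes the line $\ell_\eta$, then $\eta$ can be chosen to commute with $m$, and $m$ acts on $\ell_\eta$ with weight $n\cdot(m,\eta)$.
\end{itemize}
Indeed, $m$ lies in a maximal torus of $P_\eta$, and this torus contains a $P_\eta$-conjugate of $\eta$.

\begin{Prop}[Ramanan--Ramanathan]\label{RR}
Let $R$ be homogeneous and $\cN\subset\cP_R$ a rank one subsheaf with generic fibre $Kz$. If $\la$ is an instability subgroup of $z$ defined over $K$, then $e(\cN)\le\deg(\la)$.
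\end{Prop}

\begin{proof}
We recall the argument from \cite{RR}. We may assume that $\la$ is defined over $\C$. The vector $z_\la$ is critical with label $\la$. By the Hilbert--Mumford criterion, there is a homogeneous polynomial $F$ of degree $k>0$ on $R_{|\la|^2}$ with $F(z_\la)\ne0$ which transforms under $L_\la$ by the character $k(\la+\det R/\dim R)$. We may take $F$ to be defined over $\C$ and regard it as a $P_\la$-semi-invariant on $R_{\ge|\la|^2}$. On a big open subset, it yields a non-zero map from $\cN^{\otimes k}$ to a line bundle of degree $k(\deg(\la)+\mu(\cP_R))$.
\end{proof}

\paragraph{The Bundles Attached to a Critical Vector. ---}
Let $u$ be critical with label $m$. Choose an integer $q>0$ for which $qm$ is integral, and a line bundle $A$ with $t:=q\deg A>0$. Let $\cP^m$ be the $G$-bundle induced from $A$ by $-qm$. Then
$$\cP^m_R=\bigoplus\nolimits_jR_j\otimes A^{-qj}$$
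for every representation $R$. The summand for $j$ has slope $-tj$, and $\cP_R^m$ has slope zero. A non-zero section $\sigma$ of $\cL\otimes A^{-q|m|^2}$ gives the decoration $\sigma u$. For $\cL=A^{q|m|^2}$ and $\sigma=1$, we call $(\cP^m,u)$ the \emph{model} of $u$. It has $d=t|m|^2$.

\begin{Prop}\label{model}
The decorated bundle $(\cP^m,\sigma u)$ is $t$-semistable.
\end{Prop}

\begin{proof}
Trivialize $\cP^m$ over $K$ by a rational section of $A$. Given $\la$, let $j$ be the least weight of $m$ occurring in $\ell_\la$. The subsheaf generated by $\ell_\la$ has a non-zero map to $A^{-qj}$, so $n\deg(\la)\le-tj$.

The weight $j$ component of $\ell_\la$ is a limit of translates of $\ell_\la$ under $m$. It is thus of the form $\ell_\eta$, and $(*)$ applies to it. Translating by $m$ does not change $\wt_\la(u)$, because $u$ is an eigenvector. Semicontinuity and criticality give
$$\wt_\la(u)\le\wt_\eta(u)\le(m,\eta)=j/n .$$
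Hence, $\deg(\la)+t\wt_\la(u)\le0$.
\end{proof}

\section{The Proof of the Main Theorem}

\subsection{Step 1}

We prove Part i). Let $z$ span the generic fibre of the $Z$-line $\cN$, and let $s=p/q\ge0$. Choose $\la$ over $K$ such that $q\la$ is an instability subgroup of $\varphi^{\otimes p}\otimes z^{\otimes q}$. Proposition \ref{RR}, applied to $\cL^{-p}\otimes\cN^{\otimes q}$, and Theorem \ref{product} give
\begin{equation}\label{basic}
e(\cN)-sd\le\deg(\la)\qquad\text{and}\qquad-\wt_\la(\varphi)\le\max_{(x,y)\in\Crit(Z)}(y-sx).
\end{equation}
If $(\cP,\varphi)$ is $\delta$-semistable, it follows that
$$e(\cN)-sd\le\delta\cdot\max_{(x,y)\in\Crit(Z)}(y-sx)\qquad\text{for all }s\in\Q_{\ge0}.$$
These inequalities define $\delta\cdot\Pi(Z)$.

Conversely, let $(|m|^2,y)\in\Crit(Z)$ come from $(u,z)$. The model of $u$ is $t$-semistable and has $d=t|m|^2$, and $z$ spans a $Z$-line with $e=ty$. This proves Part i).\qed

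\medskip
As for Hitchin pairs, call $(\cP,\varphi)$ \emph{semistable} if $\deg(\la)\le0$ whenever $\wt_\la(\varphi)\ge0$. This also makes sense for $\varphi=0$. It is implied by $\delta$-semistability for any $\delta$, and by the condition in \cite{S2} for any polynomial parameter. For a semistable decorated bundle and $s\in\Q_{\ge0}$, (\ref{basic}) shows:
\begin{equation}\label{linear}
\text{if $y\le sx$ for all $(x,y)\in\Crit(Z)$, then $e(\cN)\le sd$ for every $Z$-line $\cN$.}
\end{equation}

\begin{Cor}\label{bounded}
Let $G=\GL_r$, and suppose that $\SL_r$ acts non-trivially on $U$. Write $m_1\le\dots\le m_r$ for the eigenvalues of a label $m$, and set
$$c_k:=\max_{m\ne0}\frac{-(m_1+\dots+m_k)}{|m|^2},\qquad 0<k<r .$$
If $(\E,\varphi)$ is semistable and $\F\subset\E$ has rank $k$, then
$$\deg\F\le k\mu(\E)+c_k\,d .$$
Equality occurs for arbitrarily large $d$.
\end{Cor}

\begin{proof}
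Apply (\ref{linear}) to $Z=U\times\Lambda^kV$ and $\cN=\det\F$. Equality holds in the models for a label at which the maximum is attained.
\end{proof}

With Maruyama's theorem, this gives the global boundedness in \cite{S2}. For $U=V$, one finds $c_k=k/(r-1)$. For binary forms of degree $n$, one finds $c_1=1$ if $n$ is odd and $c_1=1/2$ if $n$ is even.

\begin{Cor}\label{functor}
Let $\iota\colon G\to G'$ be a homomorphism of connected reductive groups which maps the radical into the centre. Let $f\colon U\to U'$ be an equivariant homogeneous polynomial map of degree $k\ge1$ between homogeneous representations. The following conditions are equivalent.
\begin{enumerate}
\item[\rm 1.] For every semistable decorated bundle $(\cP,\varphi)$, the pair $(\iota_*\cP,f(\varphi))$ is semistable.
\item[\rm 2.] If $u$ is critical with label $m$ and $\iota m\ne0$, then $f(u)$ is critical with a positive multiple of $\iota m$ as label.
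\end{enumerate}
\end{Cor}

\begin{proof}
Assume 2., and let $\la'$ be a one parameter subgroup for $G'$ with $\wt_{\la'}(f(\varphi))\ge0$. Take $R=R^{\la'}$. Let $Z$ consist of the pairs $(u,z)$ such that $z\in\ell_\eta$ and $\wt_\eta(f(u))\ge0$ for some conjugate $\eta$ of $\la'$. It is closed, because the lines $\ell_\eta$ form a projective variety. By $(*)$, a point of $\Crit(Z)$ has $y=-n(\iota m,\eta)$, where $\eta$ commutes with $\iota m$ and $\wt_\eta(f(u))\ge0$. Condition 2.\ gives $y\le0$. So (\ref{linear}) with $s=0$ yields $\deg(\la')\le0$.

Assume 1., and apply it to a model of $u$. For $\eta$ commuting with $\iota m$, we have $\deg(\eta)=-t(\iota m,\eta)$. Thus,
$$\wt_\eta(f(u))\ge0\quad\Longrightarrow\quad(\iota m,\eta)\ge0 .$$
The choice $\eta=-\iota m$ shows that $f(u)\ne0$. Put $m':=k|m|^2\,\iota m/|\iota m|^2$, so that $m'\cdot f(u)=|m'|^2f(u)$. The implication, applied to $\eta-\wt_\eta(f(u))\,m'/|m'|^2$, gives $\wt_\eta(f(u))\le(m',\eta)$.
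\end{proof}

\subsection{Step 2}

From now on, $X$ is a curve of genus $g\ge1$. The deformations of $(\cP,\varphi)$ are governed by the complex
$$C^\bullet\colon\quad\cP_\g\longrightarrow\cP_U\otimes\cL,\qquad Y\longmapsto Y\varphi,$$
in degrees $0$ and $1$ (cf.\ \cite{BR}). Let $\cQ$ be its cokernel. The expected dimension is $-\chi(C^\bullet)$, and the obstructions lie in $\mathbb H^2(C^\bullet)=H^1(\cQ)$. So $\M^\delta$ is smooth of the expected dimension at $(\cP,\varphi)$ if and only if $H^1(\cQ)=0$. We set
$$Z_0:=\bigl\{\,(u,z)\in U\times U^\vee\mid z(\g u)=0\,\bigr\}.$$
Then $\Crit(Z_0)$ consists of the points $(|m|^2,y)$ where $u$ is critical with label $m$ and $y$ is a weight of $m$ on $U/\g u$.

Let $\Delta$ be a divisor. If $H^1(\cQ(-\Delta))\ne0$, Serre duality gives a non-zero map $\cQ\to\omega_X(\Delta)$. This embeds $\cN:=\cL\otimes\omega_X^{-1}(-\Delta)$ into $\cP_{U^\vee}$ as a $Z_0$-line with
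\begin{equation}\label{obstr}
e(\cN)=d-(2g-2)-\deg\Delta .
\end{equation}

\begin{Lem}\label{orbit}
Every instability stratum of $U$ is an orbit if and only if $y<x$ for all $(x,y)\in\Crit(Z_0)$ with $x>0$.
\end{Lem}

\begin{proof}
Let $m\ne0$ be a label and $x=|m|^2$. A critical vector $u$ with this label lies in $\dd u$, so $\g u=\dd u$. The numerical condition thus says that $\dd_{\ge0}\,u=U_{\ge x}$ for all such $u$. It holds if $S_m$ is an orbit, because $S_m$ contains a neighbourhood of $u$ in $U_{\ge x}$.

Conversely, it implies that all these $u$ lie in the unique open orbit of $P_m\cap D$ on $U_{\ge x}$. This orbit is invariant under scalars. For $u'\in U_{>x}$, suitably rescaled translates of $u+u'$ under $m$ converge to $u$. So $u+u'$ lies in the open orbit, too.
\end{proof}

Suppose that the strata are orbits. Points of $\Crit(Z_0)$ with $x=0$ have $y=0$. So there is a rational number $\kappa\in[0,1)$ with $y\le\kappa x$ on all of $\Crit(Z_0)$. By (\ref{linear}) and (\ref{obstr}), every semistable decorated bundle satisfies
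\begin{equation}\label{vanish}
H^1(\cQ(-\Delta))=0\qquad\text{if}\qquad(1-\kappa)\,d>2g-2+\deg\Delta .
\end{equation}

Suppose that they are not. Then there are a critical vector $u$ with label $m\ne0$ and a weight $y\ge|m|^2$ of $m$ on $U/\g u$. For a model of $u$, the sheaf $\cQ$ has the direct summand $A^{q(|m|^2-y)}$. This line bundle is trivial or has negative degree, so its $H^1$ is non-zero. Thus, $\M^t$ is obstructed, and $d=t|m|^2$ can be made arbitrarily large. This proves Part ii).\qed

\subsection{Step 3}

Let $U$ be irreducible with highest weight $\omega\ne0$, and put
$$\beta:=|\omega|^2-2\min\bigl\{\,(\omega,\alpha)\mid\alpha\text{ a simple root with }(\omega,\alpha)>0\,\bigr\}.$$

\begin{Prop}\label{casimir}
One has $y\le\max(\beta,0)$ for all $(x,y)\in\Crit(Z_0)$. Hence, $\M^\delta$ is unobstructed if
$$d>2g-2+\delta\cdot\max(\beta,0).$$
If $\beta\le0$, every instability stratum is an orbit.
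\end{Prop}

\begin{proof}
The last two assertions follow from the first one by Part i), (\ref{obstr}), and Lemma \ref{orbit}.

Let $(x,y)$ come from $(u,z)$ and $m$. We may assume $m\ne0$. The set of vectors in $U_x$ which form a point of $Z_0$ with some non-zero $z$ of weight $-y$ is closed and invariant under $L'_m$. So we may replace $u$ by a vector of minimal length in the closure of $L'_m u$. It is non-zero by Lemma \ref{find}, and we scale it to length one. Then
$$\langle Yu,u\rangle=(m,Y)\qquad\text{for all }Y\in\dd .$$
This holds on $\mathrm{Lie}(L'_m)$ by minimality, for $Y=m$ by criticality, and on $\dd_j$, $j\ne0$, because both sides vanish there.

We may write $z=\langle.,w\rangle$ for a unit vector $w\in U_y$. It is orthogonal to $\dd u$, and in particular to $u$. Let $(Y_i)$ be an orthonormal basis of the Hermitian part of $\dd$, and let $\Omega=\sum Y_i\otimes Y_i$ act on $U\otimes U$. We find
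$$\langle\Omega(u\otimes w),u\otimes w\rangle=\sum(m,Y_i)\langle Y_iw,w\rangle=y,\qquad\langle\Omega(u\otimes w),w\otimes u\rangle=0 .$$
So $y$ is the Rayleigh quotient of $\Omega$ at $u\wedge w$. It is at most the largest eigenvalue of $\Omega$ on $\Lambda^2U$.

On a summand with highest weight $\nu$, the operator $\Omega$ acts by $c(\nu)/2-c(\omega)$, where $c(\nu)=(\nu,\nu+2\rho)$ and $\rho$ is half the sum of the positive roots. Every weight of $\Lambda^2U$ is at most $2\omega-\alpha$ for some simple root $\alpha$ with $(\omega,\alpha)>0$. The function $c$ is increasing on dominant weights, and $c(2\omega-\alpha)/2-c(\omega)=|\omega|^2-2(\omega,\alpha)$. Hence, $y\le\beta$.
\end{proof}

\subsection{Step 4}

Now let $G=\GL(V)$, with $\SL(V)$ acting non-trivially on $U$. We give one criterion for irreducibility and one for reducibility. The decorated bundles with $H^1(\cP_U\otimes\cL)=0$ form an open substack $\M^\circ$ of a vector bundle over an open part of the stack of vector bundles of the given rank and degree. So $\M^\circ$ is irreducible or empty.

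\begin{Prop}\label{irred}
Suppose that the instability strata of $U$ are orbits. Suppose also that there are no real traceless diagonal matrix $\xi\ne0$ and vector $u\in U$ with $\xi u=u$ for which the map
\begin{equation}\label{bij}
\g_{>0}\longrightarrow U_{>1},\qquad Y\longmapsto Yu,
\end{equation}
is bijective, the gradings being those defined by $\xi$. Then, for $d\gg0$ and all $\delta$, every connected component of $\M^\delta$ meets $\M^\circ$.
\end{Prop}

\begin{proof}
Otherwise, there is a sequence of components $\mathfrak C$, with $d\to\infty$, which miss $\M^\circ$. By Step 2, we may assume that they are smooth of dimension $d\dim U+O(1)$. Let $\mu_1\ge\dots\ge\mu_r$ be the Harder--Narasimhan slopes of $\E$ at a general point $(\E,\varphi)$ of $\mathfrak C$, and put
$$\xi_d:=\mathrm{diag}\bigl(\mu(\E)-\mu_1,\dots,\mu(\E)-\mu_r\bigr)/d .$$
By Corollary \ref{bounded}, these matrices are bounded. We may assume that they converge to a matrix $\xi$.

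Tensor products of semistable bundles are semistable. So the Harder--Narasimhan filtration of $\cP_U\otimes\cL$ is induced by that of $\E$, and its slopes are $d(1-\chi(\xi_d))$. Here, $\chi$ runs through the weights of $U$, counted with multiplicity. As $H^1(\cP_U\otimes\cL)\ne0$, we have $\xi\ne0$.

Write $a_+=\max(a,0)$. The stack of bundles of the given Harder--Narasimhan type has dimension $-d\sum_\alpha\alpha(\xi_d)_++O(1)$, the sum being over all roots. Moreover,
$$h^0(\cP_U\otimes\cL)\le d\sum_\chi\bigl(1-\chi(\xi_d)\bigr)_++O(1)=d\dim U+d\sum_\chi\bigl(\chi(\xi_d)-1\bigr)_++O(1).$$
The sum of these two quantities is at least $\dim\mathfrak C$. In the limit, we get
\begin{equation}\label{count}
\sum_\alpha\alpha(\xi)_+\le\sum_\chi\bigl(\chi(\xi)-1\bigr)_+ .
\end{equation}

Grade $\g$ and $U$ by $\xi$. The section $\varphi$ lies in the part of non-negative slope. So, for large $d$, its values lie in $G\cdot U_{\le1}$. On the other hand, fix a point $o\in X$. By (\ref{vanish}), $\mathbb H^2(C^\bullet(-o))=0$ for large $d$, so evaluation at $o$ is a smooth morphism $\mathfrak C\to[U/G]$. It follows that $G\cdot U_{\le1}$ is dense in $U$. By generic smoothness, there is a $v\in U_{\le1}$ for which
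$$\g_{>0}\longrightarrow U/U_{\le1},\qquad Y\longmapsto Yv,$$
is surjective.

Consider the matrix of this map in bases of weight vectors. The entry in row $\chi$ and column $\alpha$ is linear in the component of $v$ of weight $\chi-\alpha$. So it vanishes unless $\chi(\xi)-1\le\alpha(\xi)$. A non-zero term in the expansion of a maximal minor assigns distinct columns to the rows, with these inequalities satisfied. By (\ref{count}), all columns are used and all the inequalities are equalities. Thus, the matrix is square, and its determinant involves only the component $u\in U_1$ of $v$. For this $u$, the map (\ref{bij}) is bijective, a contradiction.
\end{proof}

Call a critical vector $u$ with label $m\ne0$ \emph{rigid} if the map $Y\mapsto Yu$ is injective on $\g_{>0}$, the grading being that of $m$.

\begin{Prop}\label{red}
Suppose that $U$ contains a semistable vector and a rigid critical vector. Then there are reducible stacks $\M^\delta$ with $d$ arbitrarily large. If, in addition, the instability strata are orbits, there are arbitrarily large $d$ for which $\M^\delta$ is disconnected for all $\delta\gg0$.
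\end{Prop}

\begin{proof}
Take a model $(\E,u)$ of the rigid vector, with $A$ effective and of large degree. The bundle $\E$ has degree zero, and the subspaces $V_{\le j}$ define a flag in $\E$ whose proper non-zero members have positive degree. The decoration lies in the subbundle defined by $U_{\le|m|^2}$.

Given an infinitesimal deformation of $(\E,u)$, we wish to extend the flag so that this last property persists. The obstructions lie in $\mathbb H^1$ of the complex
$$\bigoplus_{j>0}\g_j\otimes A^{-qj}\longrightarrow\bigoplus_{j>0}U_{|m|^2+j}\otimes A^{-qj},\qquad Y\longmapsto Yu .$$
By rigidity, the map is injective. Its cokernel is a sum of line bundles of negative degree, so $\mathbb H^1=0$. The map which forgets the flag is therefore smooth at our point. Hence, $(\E,u)$ has an open neighbourhood $\mathfrak U$ in $\M^t$ on which the vector bundle is unstable.

Next, let $v\in U$ be semistable and $\sigma\ne0$ a section of $\cL$. By Proposition \ref{model} with label $0$, the pair $(V\otimes\cO_X,\sigma v)$ is $\delta$-semistable for all $\delta$. So the open substack of $\M^t$ on which the vector bundle is semistable is non-empty. It is disjoint from $\mathfrak U$, and $\M^t$ is reducible.

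If the strata are orbits, evaluation at a point of $X$ is smooth by (\ref{vanish}). So $\mathfrak U$ contains pairs whose decoration is generically semistable. These have $\wt_\la(\varphi)\le0$ for all $\la$ and remain $\delta$-semistable for all $\delta\ge t$. For these $\delta$, the stack $\M^\delta$ is smooth and reducible, hence disconnected.
\end{proof}

\subsection{Step 5}

It remains to prove Part iii). We write $\omega_k$ for the fundamental weights, $\alpha_i=e_i-e_{i+1}$ for the simple roots, $\theta$ for the highest root, and $E_{ij}$ for the elementary matrices. Let $z\in U^\vee$ be the coefficient of the highest weight vector.

The adjoint representation has $\beta=0$. For $\omega=n\omega_k$, we have
$$\beta=n\Bigl(\frac{nk(r-k)}{r}-2\Bigr).$$
For $k\le r/2$, the solutions of $nk(r-k)\le2r$ are as follows:
\begin{itemize}
\item $k=1$, with $n\le2$, or $n=3$ and $r\le3$, or $n=4$ and $r=2$;
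\item $k=2$, with $n=1$, or $n=2$ and $r=4$;
\item $n=1$, with $k=3$ and $r\le9$, or $k=4$ and $r=8$.
\end{itemize}
Together with the adjoint representation, these make up the lists I and II. By Proposition \ref{casimir}, their strata are orbits and all their $\M^\delta$ are unobstructed for $d>2g-2$.

\paragraph{The List I. ---}
By Proposition \ref{irred}, it suffices to show that (\ref{bij}) is never bijective. Assume that it is. Then $u\ne0$.

For $U=\mathfrak{sl}(V)$, the element $u$ itself is in the kernel.

For $U=V$, $S^2V$, or $\Lambda^2V$, let $V'\subset V$ be the smallest subspace such that $u$ is a tensor on $V'$. It is invariant under $\xi$, and the trace of $\xi$ on $V'$ is $1$ or $\dim V'/2$. So $\xi$ has a positive weight on $V'$ and a negative weight on $V/V'$. This gives a non-zero map $V/V'\to V'$ of positive weight, and that map annihilates $u$.

Let $U=\Lambda^3\C^r$, and let $Q$ be the parabolic subgroup with Lie algebra $\g_{\le0}$. The proper map $G\times^QU_{\le1}\to U$ is \'etale at $[1,u]$, so its general fibre is finite and non-empty. Hence, the identity component of the generic stabilizer in $\SL_r$ preserves a flag of the type of $\xi$. For $r=7,8$, this group is $G_2$, resp.\ $\mathrm{PGL}_3$, and acts irreducibly on $V$ \cite{PV}, a contradiction. For $r=6$, it is $\SL_3\times\SL_3$, and the flag must consist of one three-dimensional subspace. Then $\dim\g_{>0}=9$, whereas the weight spaces of $\xi$ on $U$ have dimensions $1,9,9,1$. So $\dim U_{>1}\ne9$.

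\paragraph{The List II. ---}
Every $U$ outside the list I contains a semistable vector. Unless $U$ is an exterior power, this is Lemma \ref{find}, iii). For the remaining exterior powers, $\dim U>\dim\SL_r$, so there is a non-constant invariant.

For the six representations in II, the generic stabilizer in $\SL_r$ is finite \cite{PV}. Every fibre of the quotient map, and in particular the nullcone, then has dimension at least $\dim\SL_r$. The nullcone is a finite union of strata, and each stratum is the orbit of a critical vector. So some critical vector with non-zero label has a finite stabilizer. It is rigid, and Proposition \ref{red} applies.

\medskip
For all other $U$, we must find a point $(x,y)\in\Crit(Z_0)$ with $0<x\le y$ and a rigid critical vector. Step 2 and Proposition \ref{red} then give III.

\paragraph{The Case $\omega=n\omega_k$ with $\beta>0$. ---}
Put $l=r-k$ and grade by $\omega$. The weights on $U$ are $|\omega|^2-in$, $i\ge0$, and $i=2$ gives the weight $\beta$. We have $L'_\omega=\SL_k\times\SL_l$ and $\g_{>0}=\Hom(\C^l,\C^k)$. Assign to $u\in U_\beta$ the quadratic form $Y\mapsto z(Y^2u)$ on $\g_{>0}$. As $U$ is irreducible, this is an equivariant embedding. Suppressing duals, it takes the form
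$$U_\beta\subset(S^2\C^k\otimes S^2\C^l)\oplus(\Lambda^2\C^k\otimes\Lambda^2\C^l).$$
We claim that a general $u\in U_\beta$ is $L'_\omega$-semistable and non-degenerate. Both conditions are open.

For $n\ge2$, the space $U_\beta$ contains the first summand, because $\omega-2\alpha_k$ is a weight. The tensor product of two non-degenerate quadrics has both properties.

For $n=1$, the space $U_\beta$ is the second summand, and $\beta>0$ forces $k,l\ge3$. Generic non-degeneracy says that the dual variety of the Grassmannian is a hypersurface, which holds for $k,l\ge3$ \cite{KM}. For semistability, choose real skew-symmetric $k\times k$ matrices $A_1,A_2,A_3$ which are orthogonal, have the same non-zero length, and for which $\sum A_i^2$ is scalar. For odd $k$, take the standard generators of $\mathfrak{so}_3$ in its irreducible representation on $\R^k$. For even $k$, take matrices with entries $\pm1$ supported on three disjoint perfect matchings of $\{1,\dots,k\}$. Choose $B_1,B_2,B_3$ in the same way for $l$. Then $\sum A_i\otimes B_i$ satisfies the criterion of \cite{KN}. This proves the claim.

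By Lemma \ref{find}, a general $u\in U_\beta$ is critical with label $m=\beta\omega/|\omega|^2$. It is rigid by non-degeneracy. Since $\g$ changes $i$ by at most one, $z(\g u)=0$. The resulting point of $\Crit(Z_0)$ is $(\beta^2/|\omega|^2,\beta)$, and $\beta^2/|\omega|^2<\beta$.

\paragraph{The Remaining Cases. ---}
Now, $\omega$ is neither $\theta$ nor a multiple of a fundamental weight. In particular, $r\ge3$. Choose $i<j$ such that $\omega$ is positive on $\alpha_i$ and $\alpha_j$ and zero on the simple roots between them. Put $\gamma=\alpha_i+\dots+\alpha_j$. The weight $\chi=\omega-\gamma$ is dominant and non-zero. It has multiplicity at least two, as one sees from the subalgebra $\mathfrak{sl}_3$ with simple roots $\alpha_i$ and $\gamma-\alpha_i$.

On this weight space, $z(\g u)=0$ is a single linear condition, so it has a solution $u\ne0$. By Lemma \ref{find}, ii), we obtain the point $(|\chi|^2,(\chi,\omega))\in\Crit(Z_0)$. It satisfies $(\chi,\omega)-|\chi|^2=(\chi,\gamma)\ge0$. To find a rigid vector, we distinguish two cases.

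a) \emph{The weight $\omega$ is in the root lattice.} Then $\chi\ge\theta$, so all roots have multiplicity at least two in $U$. Let $u=u_1+\dots+u_{r-1}$, where $u_p$ is a general vector of weight $\alpha_p$. It has weight one for $\rho$. It is semistable for the torus $L'_\rho$, because $\rho$ is a positive combination of the simple roots. So $u$ is critical with a positive multiple of $\rho$ as label.

Suppose that $Y=\sum_pa_pE_{p,p+h}$, $h\ge1$, annihilates $u$. If $h<r-1$, the component of $Yu$ of weight $e_p-e_{p+h+1}$ is
$$a_pE_{p,p+h}\,u_{p+h}+a_{p+1}E_{p+1,p+h+1}\,u_p .$$
Both operators are bijections between the weight spaces in question, since they raise an $\mathfrak{sl}_2$-weight from $-1$ to $1$. So the two vectors are independent, and all $a_p$ vanish. For $h=r-1$, note that $\theta$ is not the highest weight, so $\theta+\alpha_p$ is a weight for some $p$. The operator $E_{1r}$ maps the weight space of $\alpha_p$ onto that of $\theta+\alpha_p$. Thus, $E_{1r}u\ne0$, and $u$ is rigid.

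b) \emph{The weight $\omega=(w_1\ge\dots\ge w_r)$ is not in the root lattice.} The average $\overline w$ of its entries is not an integer. Put $h=\lceil\overline w\rceil$. Since $w_1-w_r\ge2$, we may assume, after dualizing, that $w_1\ge h+1$.

We claim that $U$ has a dominant weight $\nu$ with $\nu_1=h+1$ whose other entries are at most $h$ and not all equal. Start with the weight $\nu^0$ which has first entry $h+1$ and whose other entries are as equal as possible. It will do, unless $\nu^0=(h+1,f,\dots,f)$ with $f<h$. In that case, $\omega\ne\nu^0$. The partial sums of $\omega-\nu^0$ then form a concave, non-negative, non-zero function on $\{1,\dots,r\}$. So they are positive on $\{2,\dots,r-1\}$, and $\nu=\nu^0+e_2-e_r$ is a weight. This proves the claim.

Let $W$ be the sum of the weight spaces with first entry $h$. Then $\omega_1$ acts on $W$ with weight $h-\overline w>0$, and $L'_{\omega_1}=\SL_{r-1}$. The space $W$ has the weight $\nu-e_1+e_2$, to whose last $r-1$ entries Lemma \ref{find}, iii), applies. So a general $u\in W$ is critical with a positive multiple of $\omega_1$ as label.

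Permuting the last $r-1$ entries of $\nu$ gives at least $r-1$ weights. All of them are positive on $\alpha_1$, so their weight spaces lie in $E_{12}W$. The non-zero elements of $\g_{>0}$ are conjugate to $E_{12}$ under $L_{\omega_1}$. Thus, their kernels in $W$ have codimension at least $r-1$. These kernels are parameterized by $\mathbb P^{r-2}$ and cannot cover $W$. So a general $u$ is rigid.

This completes the proof of the Main Theorem.\qed

\begin{Rem}\label{sharp}
For $\omega=n\omega_k$ with $\beta>0$, the range in Proposition \ref{casimir} is optimal. Take $u$ and $m$ as in that case, $\cL=\omega_X\otimes A^{q\beta}$ with $\deg A\gg0$, and the $t$-semistable pair $(\cP^m,\sigma u)$. Then $z$ induces a surjection $\cQ\to\omega_X$. So $\M^t$ is obstructed, and $d=2g-2+t\beta$.
\end{Rem}

\begin{Ex}
Let $U=S^nV$, so that decorated bundles are families of hypersurfaces of degree $n$ in $\mathbb P^{r-1}$. Assume $n(r-1)>2r$, and choose the data as in Remark \ref{sharp}. Then $\M^\delta$ is unobstructed \emph{exactly} for
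$$\delta<t=\frac{r\,(d-2g+2)}{n\bigl(n(r-1)-2r\bigr)} .$$
To see this, let $N=U_{\le|m|^2}$. It is the space of forms which are singular at a given point. The corresponding subbundle of $\cP^m_U\otimes\cL$ is globally generated, and each of its sections is obstructed by $z$. A general section is $t$-semistable, by openness.

The discriminant is irreducible, and it does not generate the ring of invariants, because $\dim U\ge\dim\SL_r+2$. So a general form in $N$ is semistable. A general section is therefore $\delta$-semistable for all $\delta\ge t$. In particular, the last member of the chain is obstructed.
\end{Ex}

\end{document}
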